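\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{A simple recursion for derandomizing bilinear objective functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris (2017) showed that a point where a bilinear objective function is at least its mean can be found deterministically, in nearly logarithmic parallel time and with a nearly linear number of processors. His proof takes Fourier transforms, builds a linear code that separates the resulting characters, and searches for a seed of that code.

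We give a short proof that needs none of these steps. It reduces an instance with $n$ variables to a constant number of instances with far fewer variables. We deduce Harris's bound of $\tilde O(\log^2 n)$ time and $(m+n)n^{o(1)}$ processors for maximal independent set. The same recursion lowers his processor count for degree-$d$ discrepancy bounds from about $mn^{\lceil d/2\rceil}$ to about $mn$, and for the Gale--Berlekamp game from about $n^3$ to about $n^2$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a randomized algorithm draws independent uniform variables $X_1,\dots,X_n$, and that its analysis is a lower bound on the mean of some function $S(X)$. To derandomize it, we need only find one point $x$ with $S(x)\ge \bE[S]$. The function often has the shape
\begin{equation}\label{eq:form}
S=\sum_j A_jB_j,
\end{equation}
where each $A_j$ and each $B_j$ is a sum of terms that read at most $w=O(1)$ variables apiece. A variance is the typical example. If there are $W$ terms in all, then multiplying out may produce on the order of $W^2$ summands. An algorithm with about $W$ processors must therefore keep $S$ in factored form.

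Luby \cite{luby93} showed how to do this for certain functions of unbiased bits. The main theorem of Harris \cite[Theorem 2.4]{harris} covers every constant $w$ and variables with many bits, in $\tilde O(\log (Wn))$ time with $(W+n)n^{o(1)}$ processors. All the applications in \cite{harris} rest on it. Its proof has three stages. A Fourier transform turns each term into a weighted family of parities. A binary linear code is built that gives these parities distinct codewords. The seed of the code is then fixed in pieces, and each conditional expectation is found by matching the parities whose codewords agree in the unfixed positions.

Later work has brought the total work for maximal independent set down to linear \cite{gg25,gj,hm} and has improved the applications to automata \cite{gh}. Those results allow an unspecified polylogarithmic running time. We know of no proof of Harris's theorem other than the original one.

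\subsection{Overview of the proof and its consequences}

In Section~\ref{sec:main}, we prove the theorem by reducing the problem to itself. There are two observations.
\begin{enumerate}
\item Averaging out part of every variable leaves a function of the form \eqref{eq:form}. For $w=1$ this is the identity $\bE[AB]=\bE[A]\bE[B]+\operatorname{Cov}(A,B)$.
\item A block of $q$ variables, with $q$ values each, can be generated from the $2w$ coefficients of a random polynomial without changing the mean of $S$.
\end{enumerate}
By the first observation, choosing one coefficient in every block is again an instance of our problem. So one instance with $n$ variables becomes $2w$ instances with $n/q$ variables. For $q\approx n^{1/\log\log\log n}$, the whole recursion makes only $(\log\log n)^{O(1)}$ calls.

The terms remain plain tables of values throughout. We use the independence of the values of a random polynomial, but never their linear structure. The only optimization that the algorithm performs is to pick the best value of a single variable.

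In Section~\ref{sec:mis}, we deduce Harris's bound for maximal independent set, including the estimate of the mean that \cite{harris} omits. In Section~\ref{sec:disc}, we run the same recursion on products of more than two factors, which improves two other results of \cite{harris}. Neither section is needed for the main theorem.

Several ingredients come from earlier work. Fixing variables in order of bit-levels is from \cite{luby93,harris}. The polynomial sample space is Joffe's \cite{joffe}, and the expansion in Lemma~\ref{lem:avg} is a form of Hoeffding's decomposition \cite{hoeffding}. The closest precedent for the recursion is the scheme of Han and Igarashi \cite{hi,han}, which merges variables along a tree to handle sums of functions of two bits. Ghaffari and Grunau \cite{gg24} also contract blocks of variables and recurse, for set balancing. Both schemes use a separate procedure to decide how the variables of a block are tied together. Here the recursive calls make that decision too.

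\subsection{Model of computation}

We keep the conventions of \cite{harris}. The machine is a deterministic EREW PRAM, and we count arithmetic operations at unit cost. \emph{Complexity} $(C_1,C_2)$ means $O(C_1)$ time on $O(C_2)$ processors. \emph{Quasi-complexity} $(C_1,C_2)$ allows a further factor of $(\log\log n)^{O(1)}$ in time and $n^{o(1)}$ in processors. Our hidden factors are larger than Harris's: the processor overhead, for instance, is $n^{O(1/\log\log\log n)}$ instead of $n^{O(1/\log\log n)}$.

We use three standard primitives, each of complexity $(\log K,K)$ on $K$ items: sorting \cite{cole}, prefix sums, and the simulation of concurrent reads by means of these two.

\subsection{Notation}

Logarithms are to base two, $n$ is large in asymptotic statements, and $w\ge1$ is a constant. Expectations are over the uniform distribution unless another is named. The bracket $[\mathcal P]$ is the indicator of the statement $\mathcal P$.

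We write $\cB_b=\{0,1\}^b$. For $x\in\cB_b^n$, the vector $x\langle 1:k\rangle\in\cB_k^n$ holds the first $k$ bits of each coordinate. Coordinatewise concatenation is written $x\#y$.

\section{Conditional expectations for bilinear functions}\label{sec:main}

We start with variables from a small alphabet. A \emph{$w$-junta} is a real function that reads at most $w$ variables. It is stored as a list of these variables and a table of values.

\begin{definition}
A \emph{bilinear function of width $w$} is an expression $S=\sum_jA_jB_j$ in which each $A_j$ and $B_j$ is a sum of $w$-juntas. Its \emph{weight} is $W=\sum_jW_j$, where $W_j$ counts the juntas in $A_j$ and $B_j$.

Given a parameter $M\ge1$, its \emph{cost} is $\sum_jW_jM^{r_j}$, where $r_j$ is the largest number of variables read by a junta of $B_j$. The cost lies between $W$ and $WM^w$.
\end{definition}

Suppose that each variable is a pair $x_i=(y_i,z_i)$ from a product alphabet $\Sigma$. We write $\overline F(y)=\bE_z[F(y,z)]$ for the result of averaging out all the $z_i$.

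\begin{lemma}\label{lem:avg}
Let $M\ge(|\Sigma|+1)^w$. If $S$ is bilinear of width $w$ and weight $W$, then $\overline S$ is bilinear of width $w$, with at most twice the cost of $S$. It can be computed with complexity $(\log (WM),\,WM^{O(1)})$.
\end{lemma}

\begin{proof}
Consider one product $A_jB_j=(\sum f)(\sum g)$. For $a\in\Sigma$, split the indicator $[x_i=a]$ into its average and a remainder:
$$
[x_i=a]=p_{i,a}+\delta_{i,a},\qquad p_{i,a}=\overline{[x_i=a]}.
$$
For an assignment $\alpha$ of values to some of the variables, let $\delta_\alpha$ be the product of $\delta_{i,\alpha_i}$ over those variables. If $g$ reads the set $V$ of variables, then multiplying out gives
$$
g=\sum_{a\in\Sigma^V}g(a)\prod_{i\in V}(p_{i,a_i}+\delta_{i,a_i})=\sum_\alpha\delta_\alpha\,g_\alpha .
$$
Here $\alpha$ runs over the assignments to subsets of $V$, and $g_\alpha$ depends only on the $y_i$ for those $i\in V$ that $\alpha$ leaves unassigned. In particular $g_\alpha$ does not depend on $z$, and so
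\begin{equation}\label{eq:avg}
\overline{A_jB_j}=\sum_\alpha\Bigl(\sum_f\overline{f\delta_\alpha}\Bigr)\Bigl(\sum_g g_\alpha\Bigr).
\end{equation}
The sum over $g$ includes only the juntas that read every variable assigned by $\alpha$. We may restrict the sum over $f$ in the same way: if $\alpha$ assigns a variable $x_i$ that $f$ does not read, then $f\delta_\alpha$ averages to zero over $z_i$. After dropping products with an empty factor, \eqref{eq:avg} is a bilinear function of $y$ of width $w$.

The empty assignment contributes $\overline{A_j}\cdot\overline{B_j}$, of cost $W_jM^{r_j}$. Each junta has at most $M$ partial assignments, so the other products contain at most $MW_j$ juntas in all. In these products every $g_\alpha$ reads at most $r_j-1$ variables. Their total cost is therefore at most $MW_j\cdot M^{r_j-1}=W_jM^{r_j}$.

Each new table is computed from one old table, with complexity $(\log M,M^{O(1)})$. A sort by $(j,\alpha)$ then gathers the tables into products.
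\end{proof}

Now let the alphabet be the field $\bF$ with $q$ elements, where $q\ge2$ is a power of two. (The field can be constructed by brute force with complexity $(\log q,q^{O(1)})$.) The following procedure takes a bilinear function $S$ of width $w$ on $\bF^n$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State If $n=1$, evaluate $S$ at all $q$ points and return the best one.
\State Split the variables into $n'=\lceil n/q\rceil$ blocks of size at most $q$. Label those of block $i$ as $x_{i,u}$, with distinct $u\in\bF$. Let $R(c_1,\dots,c_{2w})$, for $c_k\in\bF^{n'}$, be obtained from $S$ by substituting
$$
x_{i,u}=c_{1,i}+c_{2,i}\,u+\dots+c_{2w,i}\,u^{2w-1}.
$$
\State For $k=1,\dots,2w$ in turn, set $c_k=\text{SOLVE}(R_k)$, where
$$
R_k(y)=\bE_{z_{k+1},\dots,z_{2w}}\bigl[R(c_1,\dots,c_{k-1},\,y,\,z_{k+1},\dots,z_{2w})\bigr].
$$
\State Return the point $x$ determined by $c_1,\dots,c_{2w}$.
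\end{algorithmic}
\caption{SOLVE($S$)}
\end{algorithm}

\begin{lemma}\label{lem:solve}
Suppose that $S$ has weight $W$ and that $n\le q^D$ for an integer $D\ge0$. Then SOLVE returns a point $x$ with $S(x)\ge\bE[S]$. It has complexity $((2w)^D\log K,\,K)$, where $K=2^D(W+n)q^{O(1)}$.
\end{lemma}

\begin{proof}
We first check that $R_k$ is a valid input. Put $M=(q^{2w}+1)^w$, and regard the unfixed coefficients $(c_{k,i},\dots,c_{2w,i})$ of block $i$ as a single variable. A junta that read $r$ of the old variables reads at most $r$ of these new ones, so rewriting its table does not raise the cost. By Lemma~\ref{lem:avg} with $y_i=c_{k,i}$, the function $R_k$ is bilinear of width $w$, with at most twice the cost of $S$.

If all the coefficients are uniformly random, then any $2w$ or fewer of the $x_{i,u}$ are independent and uniform. This holds within a block by polynomial interpolation, and different blocks are independent. Since $S$ is a sum of products $fg$ that read at most $2w$ variables each, we get $\bE[R]=\bE[S]$. By induction on $n$, we have $R_k(c_k)\ge\bE[R_k]$ for each $k$. Hence
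$$
\bE[S]=\bE[R_1]\le R_1(c_1)=\bE[R_2]\le R_2(c_2)=\dots\le R_{2w}(c_{2w})=S(x).
$$

The recursion has depth at most $D$. So there are $O((2w)^D)$ calls, each on a function whose cost, and hence weight, is at most $2^DWM^w$. Apart from its recursive calls, a call only rewrites tables, applies Lemma~\ref{lem:avg} at most $2w$ times, and evaluates $S$ or the polynomials. All of this has complexity $(\log K,K)$.
\end{proof}

\subsection{Objective functions with bilinear expectations}

When the variables have $\Theta(\log n)$ bits, full tables are too large. Harris's hypothesis is that the function is bilinear in any one window of $t$ bits, once the earlier bits are fixed and the later bits are averaged out.

\begin{definition}[\cite{harris}]\label{def:be}
A function $S:\cB_b^n\to\mathbf R$ has \emph{bilinear expectations} with width $w$, window $t$ and weight $W$ if, for every $k<b$ and every prefix $\sigma\in\cB_k^n$, the function
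$$
G_\sigma(y)=\bE\bigl[S(X)\mid X\langle1:k+t\rangle=\sigma\#y\bigr],\qquad y\in\cB_t^n,
$$
is bilinear of width $w$ and weight at most $W$. (A window that would pass bit $b$ is cut off there.) The factorization \emph{has complexity $(C_1,C_2)$} if, given $\sigma$, its juntas can be written down with that complexity.
\end{definition}

\begin{theorem}\label{thm:main}
Let $S:\cB_b^n\to\mathbf R$ have bilinear expectations with width $w=O(1)$, window $t=O(\frac{\log n}{\log\log n})$ and weight $W$, and let the factorization have complexity $(C_1,C_2)$. Then a point $x$ with $S(x)\ge\bE[S]$ can be found with quasi-complexity
$$
\bigl(\lceil b/t\rceil\,(C_1+\log(Wn)),\ C_2+W+n\bigr).
$$
This is $(C_1+\log(Wn),\,C_2+W+n)$ whenever $b/t\le(\log\log n)^{O(1)}$, and in particular for $b=O(\log n)$ and $t=\Theta(\frac{\log n}{\log\log n})$.
\end{theorem}

\begin{proof}
Let $D=\lceil\log\log\log n\rceil$, and let $q$ be the least power of two with $q\ge\max(2^t,n^{1/D})$. Then $q=n^{o(1)}$ and $(2w)^D=(\log\log n)^{O(1)}$. View $G_\sigma$ as a function on $\bF^n$ that ignores the surplus bits of each field element. Lemma~\ref{lem:solve} finds $y$ with $G_\sigma(y)\ge\bE[G_\sigma]$, with quasi-complexity $(\log(Wn),W+n)$.

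Start with the empty prefix, and replace $\sigma$ by $\sigma\#y$ a total of $\lceil b/t\rceil$ times. Each step changes the conditional expectation of $S$ from $\bE[G_\sigma]$ to $G_\sigma(y)$, so it never decreases. It begins at $\bE[S]$ and ends at $S(x)$.
\end{proof}

This is \cite[Theorem 2.4]{harris}, with the number $\lceil b/t\rceil$ of windows written out. The statement there leaves this factor out, although its proof also treats the windows one after another. In every application in \cite{harris}, one can take $b/t=O(\log\log n)$. Appendix~\ref{app} shows that the factor cannot be dropped for narrow windows.

Biased bits \cite[Theorem 2.6]{harris} are handled by Harris's reduction, which we repeat for completeness. For $\pi\in[0,1]^n$, we write $X\sim\pi$ when the $X_i$ are independent bits with means $\pi_i$.

\begin{theorem}\label{thm:biased}
Let $S:\{0,1\}^n\to\mathbf R$. Suppose that $\Phi(\pi)=\bE_{X\sim\pi}[S(X)]$ has the form \eqref{eq:form}, with $W$ terms that each read $w=O(1)$ coordinates of $\pi$. Suppose also that all the terms can be evaluated, at arguments of our choice, with complexity $(C_1,C_2)$. If the entries of $p\in[0,1]^n$ are multiples of $2^{-b}$ with $b=O(\log n)$, then a point $x$ with $S(x)\ge\Phi(p)$ can be found with quasi-complexity $(C_1+\log(Wn),\,C_2+W+n)$.
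\end{theorem}

\begin{proof}
Put $X_i=[Y_i<2^bp_i]$ for independent uniform $b$-bit integers $Y_i$, so that $X\sim p$. Condition on the leading $k$ bits of each $Y_i$, and let $h_i$ be the integer that they spell. Then $X\sim\pi$, where $\pi_i$ is $2^kp_i-h_i$ clipped to $[0,1]$, and the conditional mean of $S$ is $\Phi(\pi)$. Since $\pi_i$ depends on the bits of $Y_i$ alone, $S$ has bilinear expectations as a function of $Y$, for any window $t$. The tables are filled by $2^{tw}$ parallel evaluations. Apply Theorem~\ref{thm:main} with $t=\lceil\log n/\log\log n\rceil$.
\end{proof}

\section{Maximal independent set}\label{sec:mis}

Luby's randomized algorithm \cite{luby86} finds a maximal independent set (MIS) of a graph with $n$ vertices and $m$ edges in $O(\log^2n)$ time on $O(m+n)$ processors. Harris \cite[Theorem 3.4]{harris} matched this deterministically in quasi-complexity. We follow his plan of derandomizing each round through a quadratic estimator. Ours is a variant of his, with attenuation factors that make the mean easy to bound.

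Consider a simple graph without isolated vertices, and order the vertices by nondecreasing degree $d(v)$. Let $N^-(v)$ and $N^+(v)$ be the sets of earlier and later neighbors of $v$. Let $p_v$ be the power of two with $\frac1{8d(v)}<p_v\le\frac1{4d(v)}$, so that $p_v\le p_u$ for $u\in N^-(v)$.

Given a marking $x\in\{0,1\}^n$, let $I$ be the set of marked vertices that have no marked later neighbor. This set is independent. A round adds $I$ to the output, and deletes $I$ and its neighbors from the graph. Define
$$
Z_v=\sum_{u\in N^-(v)}\frac{p_v}{p_u}\,x_u,\qquad
U_v=\sum_{u\in N^-(v)}\frac{p_v}{p_u}\,x_u\sum_{u'\in N^+(u)}x_{u'},\qquad
S=\sum_v\frac{Z_v-Z_v^2/2-U_v}{p_v}.
$$

\begin{proposition}\label{prop:deleted}
A round with marking $x$ deletes at least $S(x)/8$ edges.
\end{proposition}

\begin{proof}
Since $Z_v-Z_v^2/2\le1/2$ and $U_v\ge0$, the summand for $v$ is at most $4d(v)$. If $v$ has no neighbor in $I$, then every marked $u\in N^-(v)$ has a marked later neighbor. In that case $U_v\ge Z_v$, and the summand is at most zero. So $S(x)$ is at most four times the total degree of the deleted vertices, and this total counts each deleted edge at most twice.
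\end{proof}

\begin{proposition}\label{prop:mean}
For $X\sim p$ we have $\bE[S(X)]\ge m/8$.
\end{proposition}

\begin{proof}
Let $\mu_v=\bE[Z_v]=|N^-(v)|\,p_v\le1/4$. The coefficients of $Z_v$ lie in $[0,1]$, so $\bE[Z_v^2]\le\mu_v+\mu_v^2\le5\mu_v/4$. For every $u$ we have $\sum_{u'\in N^+(u)}p_{u'}\le d(u)p_u\le1/4$, so $\bE[U_v]\le\mu_v/4$. The summand for $v$ thus has mean at least $(1-\frac58-\frac14)\mu_v/p_v=|N^-(v)|/8$. Finally, $\sum_v|N^-(v)|=m$.
\end{proof}

\begin{theorem}
An MIS can be found with quasi-complexity $(\log^2(mn),\,m+n)$.
\end{theorem}

\begin{proof}
Remove duplicate edges by sorting. Before each round, move the isolated vertices to the output. For any $\pi\in[0,1]^n$, the mean of $S$ under $X\sim\pi$ is
\begin{align*}
\Phi(\pi)={}&\sum_v\frac1{p_v}\Bigl(Z_v(\pi)-\frac12Z_v(\pi)^2-\frac12\sum_{u\in N^-(v)}\frac{p_v^2}{p_u^2}\,\pi_u(1-\pi_u)\Bigr)\\
&-\sum_u\frac{|N^+(u)|}{p_u}\,\pi_u\sum_{u'\in N^+(u)}\pi_{u'}.
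\end{align*}
This has the form \eqref{eq:form} with $w=1$ and $W=O(m+n)$. By Theorem~\ref{thm:biased} and Proposition~\ref{prop:mean}, we can find $x$ with $S(x)\ge m/8$, with quasi-complexity $(\log n,m+n)$. By Proposition~\ref{prop:deleted}, the round then deletes at least a $1/64$ fraction of the edges. After $O(\log n)$ rounds no edges remain, and we output the remaining vertices.
\end{proof}

\section{Discrepancy and the fourth-moment method}\label{sec:disc}

The $d$th power of a sum of $n$ terms is a product of $d$ factors. Harris makes it bilinear by multiplying out each half, which creates $n^{\lceil d/2\rceil}$ terms. The recursion can work with the $d$ factors directly.

Call a function \emph{$d$-linear} if it is a sum of products of at most $d$ factors, each of which is a sum of functions of one variable. Its weight is the total number of these one-variable functions.

We need the basic properties of joint cumulants (see \cite{speed}). For random variables $A_1,\dots,A_d$ with finite ranges and nonempty $P\subseteq\{1,\dots,d\}$, the cumulant $\kappa(A_r:r\in P)$ is a fixed polynomial in the moments $\bE[\prod_{r\in P'}A_r]$ with $P'\subseteq P$. It is additive over sums of independent random vectors. Finally, $\bE[A_1\cdots A_d]=\sum_\Pi\prod_{P\in\Pi}\kappa(A_r:r\in P)$, where $\Pi$ runs over the partitions of $\{1,\dots,d\}$.

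\begin{theorem}\label{thm:dlinear}
For any constant $d\ge2$, Theorem~\ref{thm:main} remains true if the functions $G_\sigma$ are $d$-linear of weight at most $W$.
\end{theorem}

\begin{proof}
We only have to replace Lemma~\ref{lem:avg}. Let $x_i=(y_i,z_i)$, and collect terms to write each factor of a product as $A_r=\sum_if_{r,i}(x_i)$. Taking cumulants over $z$ with $y$ fixed gives
\begin{equation}\label{eq:cum}
\overline{\textstyle\prod_rA_r}=\sum_\Pi\ \prod_{P\in\Pi}\ \sum_i\kappa(f_{r,i}:r\in P).
\end{equation}
Each cumulant here is a function of $y_i$ alone, and is needed only if some $A_r$ with $r\in P$ reads $x_i$. Each of the at most $d^d$ partitions therefore gives a product whose weight is at most that of $\prod_rA_r$. It is computed by sorting and table operations, as before.

Now run SOLVE with $d$ in place of $2w$. The proof of Lemma~\ref{lem:solve} applies, with $O(d^D)$ calls on functions of weight at most $d^{dD}W$. For $D=\lceil\log\log\log n\rceil$, both $d^D$ and $d^{dD}$ are $(\log\log n)^{O(1)}$.
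\end{proof}

Tail bounds of degree $d$ for $m$ sums $\sum_i l_{j,i}(x_i)$, combined by a union bound, lead to the objective function below. Harris \cite[Theorem 5.2]{harris} handles it with $mn^{\lceil d/2\rceil}$ in place of our $mn$.

\begin{theorem}
Let $S(x)=\sum_{j=1}^mQ_j(l_{j,1}(x_1),\dots,l_{j,n}(x_n))$ on $\cB_b^n$, where $b=O(\log n)$ and the $Q_j$ are symmetric polynomials of degree at most $d=O(1)$. Suppose that, given any prefix of $X$, all the conditional moments $\bE[l_{j,i}(X_i)^s]$ with $s\le d$ can be computed with complexity $(C_1,C_2)$. Then a point $x$ with $S(x)\le\bE[S]$ can be found with quasi-complexity $(C_1+\log(mn),\,C_2+mn)$.
\end{theorem}

\begin{proof}
By Newton's identities, the $j$th summand is a linear combination of $O(1)$ products of power sums $\sum_il_{j,i}(x_i)^s$, where the exponents in each product add up to at most $d$. Apply \eqref{eq:cum} to these products, letting $z_i$ be the bits after the current window. This shows that $G_\sigma$ is $d$-linear of weight $O(mn)$. Its table entries are polynomials in conditional moments of order at most $d$, which we compute for all $2^t$ values of the window in parallel. Apply Theorem~\ref{thm:dlinear} to $-S$, with $t=\lceil\log n/\log\log n\rceil$.
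\end{proof}

Our last example is the Gale--Berlekamp game, with Berger's fourth-moment estimator \cite{berger}. The processor count is $n^4$ in \cite{berger} and $n^{3+o(1)}$ in \cite[Theorem 4.1]{harris}.

\begin{theorem}
Given an $n\times n$ matrix $(a_{ij})$ of signs, sign vectors $x,y$ with $\sum_{i,j}a_{ij}x_iy_j\ge n^{3/2}/\sqrt3$ can be found with quasi-complexity $(\log n,n^2)$.
\end{theorem}

\begin{proof}
Let $L_i=\sum_ja_{ij}y_j$ and $S(y)=\sum_i\bigl(L_i^2-L_i^4/(9n)\bigr)$. This function is $4$-linear of weight $O(n^2)$. Since $\bE[L_i^2]=n$ and $\bE[L_i^4]\le3n^2$, Theorem~\ref{thm:dlinear} with $b=t=1$ finds $y$ with $S(y)\ge2n^2/3$.

For $u\ge0$ we have $u(1-u^2)\le2/(3\sqrt3)$. Taking $u=|L_i|/(3\sqrt n)$ shows that $S(y)\le2\sqrt{n/3}\,\sum_i|L_i|$. Thus $\sum_i|L_i|\ge n^{3/2}/\sqrt3$, and we choose the signs $x_i$ so that $x_iL_i=|L_i|$.
\end{proof}

\appendix

\section{The number of windows}\label{app}

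Theorem~\ref{thm:main} and its counterpart in \cite{harris} use the factorization as a black box, which receives $\sigma$ and returns $G_\sigma$. With such access, one round of calls per window can be necessary.

\begin{proposition}
Let $n\ge2$, $t=w=1$ and $W=O(n)$. A deterministic algorithm that always finds $x$ with $S(x)\ge\bE[S]$, and that calls the black box fewer than $n$ times per round, needs $b$ rounds in the worst case.
\end{proposition}

\begin{proof}
Regard the bit-levels of $x$ as sign vectors $x^{(1)},\dots,x^{(b)}$. For unit vectors $a_1,\dots,a_b\in\mathbf R^n$, let
$$
S(x)=\sum_{\ell=1}^{\tau}n^\ell\bigl((a_\ell\cdot x^{(\ell)})^2-1\bigr),
$$
where $\tau$ is the first $\ell$ with $a_\ell\cdot x^{(\ell)}=0$, or $\tau=b$ if there is none. Each term has mean zero given the earlier levels, so $\bE[S]=0$. For the same reason, if $\sigma$ has $k$ levels, then $G_\sigma$ is the sum of the terms with $\ell\le\min(\tau,k+1)$. This is bilinear of weight $O(n)$. If any $a_\ell\cdot x^{(\ell)}$ vanishes, then $S(x)\le\sum_{\ell<\tau}n^\ell(n-1)-n^\tau<0$.

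In round $r$, an adversary chooses $a_r$ orthogonal to level $r$ of every prefix queried in that round that has such a level. This is possible because there are fewer than $n$ of them. The answers then depend only on $a_1,\dots,a_r$. If the algorithm stops after fewer than $b$ rounds, the adversary can still choose $a_b$ orthogonal to the last level of the output $x$, which makes $S(x)<0$.
\end{proof}

\end{document}
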